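\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Single annulus estimates in codimension two]{Single annulus $L^p$-estimates for Hilbert transforms along one-variable vector fields in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

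\begin{document}

\begin{abstract}
We consider the Hilbert transform along a vector field $(1,u(x))$ in $\R^3$, where $u\colon\R\to\R^2$ is an arbitrary measurable function of the first coordinate. We prove that it is bounded on $L^p$, $3/2<p<\infty$, on functions whose transversal frequencies lie in a single annulus. More generally, on open intervals of exponents containing $2$, the single annulus estimate in $\R^{n+1}$ is equivalent to the unrestricted estimate in $\R^n$. It follows that the planar theorem of Bateman and Thiele remains true with an arbitrary one-variable modulation. We also obtain single annulus estimates for odd singular integrals along codimension two subspaces in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Hilbert transforms along lines whose direction depends measurably on one coordinate of the base point. In every dimension these operators are bounded on $L^2$, by the theorems of Plancherel and Carleson--Hunt. In the plane, their $L^p$-theory consists of the single annulus estimate of Bateman \cite{B13} and the unrestricted estimate of Bateman and Thiele \cite{BT}. Fl\'orez-Amatriain \cite{FA} extended both to fields of hyperplanes, and pointed out that the underlying orthogonality estimates for trees fail in higher codimension. We prove the single annulus estimate in the first case of higher codimension, that of lines in $\R^3$.

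\subsection{Definitions and main results}

Write points of $\R^{1+d}$ as $(x,y)\in\R\times\R^d$, and the dual variables as $(\xi,\eta)$. The Fourier transform is taken with the kernel $e^{-i(x\xi+y\cdot\eta)}$. For $v\in\R^d$ let
\[
H_vf(x,y)\coloneqq\frac1\pi\pv\int_\R f(x-t,y-tv)\,\frac{dt}t .
\]
This is the multiplier operator with symbol $-i\sgn(\xi+v\cdot\eta)$. For measurable $u\colon\R\to\R^d$ and Schwartz $f$, the \emph{Hilbert transform along $(1,u)$} is
\[
H_uf(x,y)\coloneqq H_{u(x)}f(x,y).
\]
Fix a smooth $\psi$ supported in $\{\eta\in\R^d:1\le|\eta|\le4\}$, with $\sum_{k\in\Z}\psi(2^{-k}\eta)=1$ for $\eta\neq0$. Let $P_k$ be the operator with symbol $\psi(2^{-k}\eta)$.

\begin{theorem}\label{T:Main}
Let $3/2<p<\infty$. For every measurable $u\colon\R\to\R^2$ and every $k\in\Z$,
\[
\|H_uP_kf\|_{L^p(\R^3)}\lesssim_p\|f\|_{L^p(\R^3)}.
\]
\end{theorem}

The function $u$ need not be bounded, and nothing is assumed about its range. Theorem \ref{T:Main} is a case of a principle valid in all dimensions. To state it, define for measurable $N\colon\R\to\R$ the modulated operator
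\[
H_{u,N}f(x,y)\coloneqq\frac1\pi\pv\int_\R f(x-t,y-tu(x))\,e^{-iN(x)t}\,\frac{dt}t .
\]

\begin{theorem}\label{T:Equiv}
Let $d\ge1$ and let $\cI\subseteq(1,\infty)$ be an open interval containing $2$. The following are equivalent.
\begin{enumerate}
\item[(a)] For each $p\in\cI$, the operators $H_u$ are bounded on $L^p(\R^{d})$, uniformly over measurable $u\colon\R\to\R^{d-1}$.
\item[(b)] For each $p\in\cI$, the operators $H_uP_k$ are bounded on $L^p(\R^{d+1})$, uniformly over $k\in\Z$ and measurable $u\colon\R\to\R^{d}$.
\item[(c)] For each $p\in\cI$, the operators $H_{u,N}$ are bounded on $L^p(\R^{d})$, uniformly over measurable $u\colon\R\to\R^{d-1}$ and $N\colon\R\to\R$.
\end{enumerate}
\end{theorem}

For $d=2$ and $\cI=(3/2,\infty)$, statement (a) is \cite[Theorem 1]{BT}, so Theorem \ref{T:Equiv} implies Theorem \ref{T:Main}. For $d=1$ and $\cI=(1,\infty)$, statement (a) is the theorem of M.~Riesz, and (b) is Bateman's theorem.

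We record three consequences. The first contains both the Carleson--Hunt inequality ($u=0$) and the Bateman--Thiele theorem ($N=0$). Both of these are used in its proof.

\begin{corollary}\label{C:Mod}
For $3/2<p<\infty$ and all measurable $u,N\colon\R\to\R$,
\[
\|H_{u,N}f\|_{L^p(\R^2)}\lesssim_p\|f\|_{L^p(\R^2)}.
\]
\end{corollary}

For bounded slopes, the annulus can be taken in all three frequency variables.

\begin{corollary}\label{C:Iso}
Let $3/2<p<\infty$ and let $u\colon\R\to\R^2$ be measurable with $|u|\le1$. If $\widehat f$ is supported in $\{2^k\le|(\xi,\eta)|\le2^{k+1}\}$, then $\|H_uf\|_{L^p(\R^3)}\lesssim_p\|f\|_{L^p(\R^3)}$.
\end{corollary}

Finally, let $U$ be a measurable map from $\R^m$ to the real $2\times m$ matrices, and let $\Omega\in L^1(\mathbb S^{m-1})$ be odd. The operator
\[
T_{U,\Omega}f(x,y)\coloneqq\pv\int_{\R^m}f(x-t,y-U(x)t)\,\frac{\Omega(t/|t|)}{|t|^m}\,dt,\qquad(x,y)\in\R^m\times\R^2,
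\]
is a singular integral along a field of subspaces of codimension two.

\begin{corollary}\label{C:Planes}
For $m\ge1$, $k\in\Z$ and $3/2<p<\infty$,
\[
\|T_{U,\Omega}P_kf\|_{L^p(\R^{m+2})}\lesssim_p\|\Omega\|_{L^1(\mathbb S^{m-1})}\|f\|_{L^p(\R^{m+2})}.
\]
\end{corollary}

\subsection{On the techniques and their limitations}

The main implication is (a)$\Rightarrow$(b). At scale $r$, a frequency $(\xi,\eta)$ with $|\eta|\simeq1$ interacts with those $x$ for which $u(x)$ lies within $1/r$ of the affine hyperplane $\{v:\xi+v\cdot\eta=0\}$. If many points of an interval have this property, we project their slopes onto the hyperplane. Slopes in a fixed hyperplane are covered by (a). This leads to a splitting
\[
H_uP_0=T_\delta+R_\delta,\qquad 0<\delta\le1/2 .
\]
The operator $T_\delta$ involves, on average, $1/\delta$ hyperplanes above each point, and it satisfies a mixed norm estimate with constant $O_\varepsilon(\delta^{-\varepsilon})$. For each fixed $\eta$, the remainder $R_\delta$ is a Carleson operator of density $\delta$, so its $L^2$ norm is at most a power of $\delta$. Interpolation then gives a convergent series.

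Two steps need a new argument. The first is the choice of the hyperplanes. If $u$ takes one value on half of an interval, then every hyperplane through that value is popular, so the popular hyperplanes satisfy no packing condition. We instead give weights to the hyperplanes by a fixed point argument, in such a way that no competitor approximates more than a $\delta$-fraction of the slopes better than they do (Lemma \ref{L:Select}). The second is the gain for $R_\delta$, which we deduce from the variation norm Carleson theorem of Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW} (Proposition \ref{P:Density}). As a result, no tiles in $\R^{1+d}$ are needed.

Several ideas come from earlier work. Decomposition by density goes back to Fefferman \cite{F}. Popular directions and their packing are central in \cite{LLmem,B09,B13,FA}. Playing a polynomial number of trees against exponential tails is classical \cite{C}, and is used in the recent proofs \cite{FK,DP}. Interpolation between a Hilbert space and a Banach space was applied to the Carleson operator by Hyt\"onen and Lacey \cite{HL}. Lemma \ref{L:Self} is a version of Lerner's sparse domination argument \cite{Le}. Lemma \ref{L:Select} adapts the notion of a \emph{stable lottery} from voting theory, due to Cheng, Jiang, Munagala and Wang \cite{CJMW}; see also \cite{JMW,SN}.

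We do not remove the annulus in $\R^3$, and we do not treat $1<p\le3/2$. By Theorem \ref{T:Equiv}, the first problem is equivalent to the single annulus problem in $\R^4$. The second is equivalent to extending the range of the planar theorem of \cite{BT}.

\subsection{Earlier and related work}

We mention the results closest to ours and refer to \cite{DPP} for a survey.

\textbf{Arbitrary measurable fields:} Without a frequency restriction, the directional Hilbert transform is unbounded on every $L^p$; see \cite{K,LMP}. Lacey and Li \cite{LL} proved the single annulus estimate in the plane for $p>2$. Bakas, Di Plinio, Parissis and Roncal \cite{BDPPR} extended it to codimension one in all dimensions. There is no such theorem for lines in $\R^3$; see Remark \ref{R:Fail}.

\textbf{One-variable fields:} Planar estimates under additional hypotheses on $u$ are in \cite{CSWW}. For measurable $u$, the single annulus estimate holds for $1<p<\infty$ \cite{B13} and the unrestricted one for $3/2<p<\infty$ \cite{BT}; see also \cite{DPGTZ}. The same ranges are obtained in \cite{FA} for H\"ormander--Mihlin multipliers along non-degenerate hyperplane fields which are independent of the last variable, the second for frequencies in a cone. All these results are in codimension one. For arbitrary measurable $u\colon\R\to\R^2$, we know of no estimate with $p\ne2$ in the literature, even on a single annulus.

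\textbf{Lipschitz fields:} The planar $L^2$-estimate conjectured by Stein is proved in the preprint \cite{O}. The preprint of Long \cite{Lo} obtains $L^p$-estimates for $2\le p<\infty$ and Zygmund's differentiation theorem, with extensions to hyperplane fields. These results also concern codimension one, and we do not use them.

\subsection{Structure of the paper}

Section \ref{S:Red} reduces (a)$\Rightarrow$(b) to a mixed norm estimate on the unit interval. Section \ref{S:Sel} selects the hyperplanes and proves that estimate, assuming a one-dimensional bound which is established in Section \ref{S:Density}. Section \ref{S:Conv} contains the remaining implications and the corollaries.

\section{Reduction to a local estimate}\label{S:Red}

Implicit constants may depend on $d$, on $\psi$, on the exponents, and on the constants in (a). They never depend on $u$, on $\delta$, or on the finite sets $V$ below.

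\subsection{Notation and forms of Carleson's theorem}

For an interval $I$ put $\langle g\rangle_{s,I}\coloneqq(|I|^{-1}\int_I|g|^s)^{1/s}$. Let $M$ be the uncentered Hardy--Littlewood maximal operator on $\R$, and let $M_sg\coloneqq(M|g|^s)^{1/s}$. We also set
\[
\chi_r(t)\coloneqq\frac r{r^2+t^2},
\]
so that $\chi_r*|g|\lesssim Mg$ and $\chi_r*\chi_{r'}=\pi\chi_{r+r'}$. For $f$ on $\R^{1+d}$ write
\[
|f|_p(x)\coloneqq\|f(x,\cdot)\|_{L^p(\R^d)},\qquad\|f\|_{L^sL^p}\coloneqq\big\||f|_p\big\|_{L^s}.
\]

For a function $\varphi$ on $\R$, let $\Delta_{a,b}\varphi$ be its Fourier restriction to $[a,b]$, and define
\[
\mathsf C\varphi\coloneqq\sup_{a<b}|\Delta_{a,b}\varphi|,\qquad
\mathsf V\varphi\coloneqq\sup_{n,\ a_0<\dots<a_n}\Big(\sum_{j=1}^n|\Delta_{a_{j-1},a_j}\varphi|^3\Big)^{1/3}.
\]
We use three known estimates. The first is the Carleson--Hunt theorem \cite{C,H}: $\mathsf C$ is bounded on $L^s(\R)$ for $1<s<\infty$. The second is its vector-valued form
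\begin{equation}\label{E:VecCarl}
\Big\|\Big(\int_{\R^d}(\mathsf C\varphi_\eta)^2\,d\eta\Big)^{1/2}\Big\|_{L^s(\R)}
\lesssim\Big\|\Big(\int_{\R^d}|\varphi_\eta|^2\,d\eta\Big)^{1/2}\Big\|_{L^s(\R)},\qquad1<s<\infty.
\end{equation}
This follows by extrapolation from the boundedness of $\mathsf C$ on $L^2(w)$, $w\in A_2$; see \cite{HY,GMS}. The third is the theorem of \cite{OSTTW}, which bounds the $r$-variation of the partial Fourier integrals on $L^p(\R)$ for $r>2$ and $r'<p<\infty$. With $r=p=3$ it reads
\begin{equation}\label{E:VarCarl}
\|\mathsf V\varphi\|_{L^3(\R)}\lesssim\|\varphi\|_{L^3(\R)}.
\end{equation}

\subsection{Self-improvement in the first variable}

Fix $1<p<\infty$. Let $H_v^\epsilon$ be the operator $H_v$ with the integration restricted to $|t|>\epsilon$. The shear $f^v(x,y)\coloneqq f(x,y+xv)$ satisfies
\begin{equation}\label{E:Shear}
|f^v|_p=|f|_p,\qquad (H^\epsilon_vf)^v=H^\epsilon_0(f^v).
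\end{equation}
Here $H_0$ is the ordinary Hilbert transform of $L^p(\R^d)$-valued functions. In particular $H_v$ is bounded on $L^sL^p$ for $1<s<\infty$, and $|H_v^\epsilon f-H_vf|_p\to0$ almost everywhere as $\epsilon\to0$. For a finite set $V\subset\R^d$ define
\[
\cC_Vf\coloneqq\max_{v\in V}|H_vf|_p,\qquad\cC^*_Vf\coloneqq\max_{v\in V}\sup_{\epsilon>0}|H^\epsilon_vf|_p .
\]
These are functions of $x$ alone, and $\cC_Vf\le\cC_V^*f$ almost everywhere. For each $f$ there is a measurable $u\colon\R\to V$ with $\cC_Vf=|H_uf|_p$.

\begin{lemma}\label{L:Self}
Let $Q$ be either the identity or $P_0$. Let $1<s<\infty$ and $B\ge1$, and suppose that
\begin{equation}\label{E:Hyp}
\langle\cC_VQf\rangle_{1,I}\le B\,\langle|f|_p\rangle_{s,I}
\end{equation}
for every interval $I$ and every $f\in L^sL^p$ supported in $I\times\R^d$. Then:
\begin{enumerate}
\item[(i)] $\|\cC_V^*Qf\|_{L^q(\R)}\lesssim B\|f\|_{L^qL^p}$ for $s<q<\infty$;
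\item[(ii)] for $1\le q<\infty$, every interval $I$ and every nonzero $f\in L^sL^p$,
\[
\int_I\bigg(\frac{\cC_V^*Q(\ind_{3I}f)}{M_s|f|_p}\bigg)^q\lesssim B^q|I|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Abbreviate $\cC=\cC_VQ$ and $\cC^*=\cC_V^*Q$. Note that $Q$ commutes with multiplication by functions of $x$, and that $|Qf|_p\lesssim|f|_p$. By \eqref{E:Shear}, the usual estimates for the kernel $1/t$ apply to each $v$ separately, with uniform constants. They give
\begin{equation}\label{E:K1}
|H_v^\epsilon Qf|_p(x)\le\cC f(z)+\cC(\ind_{[x-\epsilon,x+\epsilon]}f)(z)+CM|f|_p(x),\qquad v\in V,\ |z-x|\le\epsilon/2,
\end{equation}
and, for every interval $J$,
\begin{equation}\label{E:K2}
\cC^*(\ind_{\R\setminus3J}f)(x)\le\cC^*f(z)+CM|f|_p(z),\qquad x,z\in J.
\end{equation}
For \eqref{E:K2}, one compares the truncation $\epsilon$ at $x$ with the truncation $\max(\epsilon,|J|)$ at $z$.

Let $g=\ind_{3I}f$ and $x\in I$. Only $\epsilon\le2|I|$ contribute to $\cC^*g(x)$. Averaging \eqref{E:K1} in $z$, and applying \eqref{E:Hyp} to the middle term, we get
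\[
\cC^*g\le M(\ind_{3I}\cC g)+CB\,M_s|g|_p\qquad\text{on }I.
\]
By \eqref{E:Hyp} on $3I$ and the weak type inequality for $M$, the set
\[
E\coloneqq\big\{x\in I:\cC^*g(x)+M|g|_p(x)>C_0B\langle|f|_p\rangle_{s,3I}\big\}
\]
has measure at most $|I|/8$ when $C_0$ is large. Consider the maximal dyadic subintervals $J$ of $I$ with $|E\cap J|>|J|/4$. They cover $E$ up to a null set, their total length is at most $|I|/2$, and each contains a point $z\notin E$. Using that point in \eqref{E:K2}, we obtain
\[
\cC^*(\ind_{3I}f)\le CB\langle|f|_p\rangle_{s,3I}+\sum_J\ind_J\,\cC^*(\ind_{3J}f)\qquad\text{a.e. on }I.
\]
Iteration yields a family $\mathcal S$ of subintervals of $I$ with
\begin{equation}\label{E:Sparse}
\cC^*(\ind_{3I}f)\lesssim B\sum_{J\in\mathcal S}\langle|f|_p\rangle_{s,3J}\ind_J\qquad\text{a.e. on }I.
\end{equation}
The $n$-th generation of $\mathcal S$ has total length at most $2^{-n}|I|$. Hence $\int(\sum_{J\in\mathcal S}\ind_J)^q\lesssim|I|$, and (ii) follows.

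At least half of each $J\in\mathcal S$ is not covered by the next generation, and these uncovered parts are pairwise disjoint. So the integral of the sum in \eqref{E:Sparse} against any $h\ge0$ is at most $2\int M_s|f|_p\,Mh$. Duality gives (i) for $f$ compactly supported in $x$, on letting $I$ increase to $\R$. The general case follows by density.
\end{proof}

\subsection{The local estimate}

\begin{proposition}\label{P:Local}
Assume \textup{(a)} and let $p\in\cI\setminus\{2\}$. There is $s\in(1,p)$ such that
\[
\int_0^1|H_uP_0f|_p\,dx\lesssim\|f\|_{L^sL^p}
\]
for every measurable $u\colon[0,1)\to\R^d$ with finite range and every $f$ supported in $[0,1)\times\R^d$.
\end{proposition}

\begin{proof}[Proof of \textup{(a)$\Rightarrow$(b)}, assuming Proposition \ref{P:Local}]
A dilation in $y$ reduces matters to $k=0$. The case $p=2$ follows from Plancherel's theorem in $y$ and the Carleson--Hunt theorem, so let $p\ne2$. An affine change of the variable $x$ commutes with $P_0$ and only multiplies $u$ by a constant. Hence Proposition \ref{P:Local} gives \eqref{E:Hyp} on all intervals, with $Q=P_0$ and with $B$ independent of $V$. Since $s<p$, Lemma \ref{L:Self}(i) applies with $q=p$. This proves (b) for $u$ with finite range.

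Any measurable $u$ is a pointwise limit of such functions. For Schwartz $f$, the value $H_vP_0f(x,y)$ is continuous in $v$, so Fatou's lemma finishes the proof.
\end{proof}

\section{Selection of tops and proof of the local estimate}\label{S:Sel}

Throughout this section we assume (a) and fix $u\colon[0,1)\to V$, with $V\subset\R^d$ finite. Inputs $f$ are supported in $[0,1)\times\R^d$, and outputs are restricted to that set.

\subsection{Short and long ranges}

For $r>0$ split $H_v=S_{v,r}+L_{v,r}$, where $L_{v,r}$ has the symbol
\[
-i\sgn(\tau)\,(1-r|\tau|)_+,\qquad\tau=\xi+v\cdot\eta .
\]
Since $\int_0^1(1-\tau)\sin(t\tau)\,d\tau=t^{-1}-t^{-2}\sin t$, we have
\[
S_{v,r}f(x,y)=\pv\int_\R f(x-t,y-tv)\,\kappa_r(t)\,dt,\qquad\kappa_r(t)\coloneqq\frac{r\sin(t/r)}{\pi t^2}.
\]

\begin{lemma}\label{L:Flat}
Let $p\in\cI$, $1\le q<\infty$, and let $f\in L^pL^p$ be nonzero. For every interval $I$ and every affine hyperplane $\Pi\subset\R^d$ there is a function $Z_{I,\Pi}\ge0$, supported in $I$, with $\int Z_{I,\Pi}^q\lesssim|I|$ and with the following property. If $v\in V$, $r\le|I|$ and $\dist(v,\Pi)\le2/r$, then
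\[
|S_{v,r}P_0f|_p\le Z_{I,\Pi}\,M_p|f|_p\qquad\text{a.e. on }I.
\]
\end{lemma}

\begin{proof}
Let $\tilde v$ be the orthogonal projection of $v$ onto $\Pi$, and let $\widetilde V=\{\tilde v:v\in V\}$. After a rotation in $y$ we may assume that $\Pi=\{v:v_d=a\}$. A function with values in $\widetilde V$ then has the form $(u',a)$ with $u'\colon\R\to\R^{d-1}$. On each hyperplane $\{y_d=ax+b\}$ of $\R^{1+d}$, the operator $H_{(u',a)}$ acts as $H_{u'}$. By (a) and Fubini's theorem,
\[
\|\cC_{\widetilde V}g\|_{L^p(\R)}\lesssim\|g\|_{L^pL^p}.
\]
So Lemma \ref{L:Self} applies to $\widetilde V$, with $s=p$, $B\lesssim1$ and $Q$ the identity.

The kernel $\kappa_r$ differs from $(\pi t)^{-1}\ind_{|t|\le r}$ by $O(\chi_r)$. For $r\le|I|$ it follows that
\[
|S_{\tilde v,r}P_0f|_p\le2\,\cC^*_{\widetilde V}(\ind_{3I}P_0f)+CM|f|_p\qquad\text{a.e. on }I.
\]
Next, for $g\in L^p(\R^d)$ and $h\in\R^d$ we have $\|P_0g(\cdot-h)-P_0g\|_p\lesssim\min(1,|h|)\|g\|_p$. Also $|v-\tilde v|\le2/r$ and $\min(1,|t|/r)|\kappa_r(t)|\lesssim\chi_r(t)$. Minkowski's inequality therefore gives
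\[
|S_{v,r}P_0f-S_{\tilde v,r}P_0f|_p\lesssim\chi_r*|f|_p\lesssim M|f|_p .
\]
We may thus take
\[
Z_{I,\Pi}\coloneqq C\,\ind_I\bigg(1+\frac{\cC^*_{\widetilde V}(\ind_{3I}P_0f)}{M_p|f|_p}\bigg).
\]
Its $q$-th moment is controlled by Lemma \ref{L:Self}(ii), because $|P_0f|_p\lesssim|f|_p$.
\end{proof}

\subsection{Selection of tops}

Choose a power of two $r_0\le1/2$ with $r_0|v|\le1$ for all $v\in V$, and let $\cR\coloneqq\{r_0,2r_0,\dots,1\}$.

\begin{definition}[Tops]
A \emph{top} is a pair $c=(I_c,\Pi_c)$, where $I_c\subseteq[0,1)$ is a dyadic interval with $|I_c|\in\cR$ and $\Pi_c\subset\R^d$ is an affine hyperplane. For $x\in I_c$, its \emph{reach} $\rho_c(x)$ is the largest $r\in\cR$ such that
\[
r\le|I_c|\qquad\text{and}\qquad\dist(u(x),\Pi_c)\le2/r .
\]
We put $\rho_c(x)=0$ if there is no such $r$, or if $x\notin I_c$.
\end{definition}

Since $V$ and $\cR$ are finite, only finitely many pairs $(I_c,\rho_c)$ occur. We keep one top for each pair, so all sums over $c$ are finite.

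\begin{lemma}\label{L:Select}
Let $0<\delta\le1/2$. There are numbers $\lambda_c\ge0$ and measurable functions $w_r\ge0$ on $[0,1)$, $r\in\cR$, with $\sum_{r}w_r=1$, such that:
\begin{enumerate}
\item[(i)] $\sum_c\lambda_c|I_c|\le1/\delta$;
\item[(ii)] $w_r(x)\le\sum_{c:\,\rho_c(x)=r}\lambda_c$ whenever $r>r_0$;
\item[(iii)] for every affine hyperplane $\Pi$, every $z\in\R$ and every $\ell\in2^\Z$,
\[
\sum_{r\le\min(\ell,1/2)}\ \int_{\{x\in[0,1):\ |x-z|\le\ell,\ \dist(u(x),\Pi)\le1/r\}}w_r(x)\,dx\le6\delta\ell .
\]
\end{enumerate}
\end{lemma}

One may think of selecting each top independently with probability $1-e^{-\lambda_c}$. For $r>r_0$, the number $w_r(x)$ is then the probability that the largest selected reach at $x$ equals $r$.

\begin{proof}
For a vector $\lambda=(\lambda_c)$ with nonnegative entries, define
\[
G(x,r)\coloneqq\exp\Big(-\sum_{c:\,\rho_c(x)\ge r}\lambda_c\Big),\qquad
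D_c(\lambda)\coloneqq\int_{\{\rho_c>0\}}G(x,\rho_c(x))\,dx .
\]
The function $G$ is nondecreasing in $r$, and $G(x,2)=1$. Moreover $D_c$ is continuous in $\lambda$, and $D_c(\lambda)\le e^{-\lambda_c}|I_c|$.

Let $K=1+\log(1/\delta)$. By Brouwer's theorem, the map
\[
\lambda\longmapsto\Big(\min\big\{K,\ (\lambda_c+D_c(\lambda)-\delta|I_c|)_+\big\}\Big)_c
\]
has a fixed point $\lambda$ in the cube $\prod_c[0,K]$. No coordinate of $\lambda$ equals $K$: otherwise $D_c(\lambda)<\delta|I_c|$, and the map would decrease that coordinate. Therefore
\begin{equation}\label{E:Equil}
D_c(\lambda)\le\delta|I_c|\quad\text{for every }c,\qquad\text{with equality if }\lambda_c>0 .
\end{equation}
For this $\lambda$ put
\[
w_{r_0}(x)\coloneqq G(x,2r_0),\qquad w_r(x)\coloneqq G(x,2r)-G(x,r)\quad(r>r_0).
\]
Then $\sum_{r'\le r}w_{r'}(x)=G(x,2r)$, and in particular $\sum_rw_r=1$.

Let $a_r(x)=\sum_{c:\,\rho_c(x)=r}\lambda_c$. For all $r\in\cR$ we have $G(x,r)=e^{-a_r(x)}G(x,2r)$. The inequalities $ae^{-a}\le1-e^{-a}\le a$ thus give
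\[
a_r(x)\,G(x,r)\le G(x,2r)-G(x,r)\le a_r(x).
\]
The right inequality is (ii). The left one, together with \eqref{E:Equil}, gives (i):
\[
\delta\sum_c\lambda_c|I_c|=\sum_c\lambda_cD_c(\lambda)=\int_0^1\sum_{r\in\cR}a_r(x)G(x,r)\,dx\le1 .
\]

For (iii), let $I\subset[0,1)$ be dyadic with $r_0\le|I|\le1/2$. Let $c$ be the top formed by the parent of $I$ and by $\Pi$. For $x\in I$ consider the set
\[
\cR_x\coloneqq\{r\in\cR:r\le|I|,\ \dist(u(x),\Pi)\le1/r\}.
\]
If it is nonempty, with largest element $r$, then $\rho_c(x)\ge2r$. In that case
\[
\sum_{r'\in\cR_x}w_{r'}(x)=G(x,2r)\le G(x,\rho_c(x)).
\]
By \eqref{E:Equil} we conclude that $\int_I\sum_{r\in\cR_x}w_r(x)\,dx\le D_c(\lambda)\le2\delta|I|$. If $r_0\le\ell\le1/2$, then $[z-\ell,z+\ell]$ is covered by three dyadic intervals of length $\ell$, and (iii) follows. If $\ell\ge1$, we use the two halves of $[0,1)$. If $\ell<r_0$, the sum in (iii) is empty.
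\end{proof}

With these weights we write $H_uP_0=T_\delta+R_\delta$, where
\begin{align*}
T_\delta f(x,y)&\coloneqq\sum_{r\in\cR}w_r(x)\,S_{u(x),r}P_0f(x,y)+w_1(x)\,L_{u(x),1}P_0f(x,y),\\
R_\delta f(x,y)&\coloneqq\sum_{r\in\cR,\ r\le1/2}w_r(x)\,L_{u(x),r}P_0f(x,y).
\end{align*}

\subsection{The estimate for the short range}

\begin{lemma}\label{L:Short}
Let $p\in\cI$, $p<s<\infty$ and $\varepsilon>0$. Then
\[
\|T_\delta f\|_{L^1L^p}\lesssim_\varepsilon\delta^{-\varepsilon}\|f\|_{L^sL^p}.
\]
\end{lemma}

\begin{proof}
The kernel $(\pi t)^{-1}-\kappa_1(t)$ of $L_{v,1}$ is bounded. So the last term of $T_\delta f$ contributes at most $C\|f\|_{L^1L^p}$. For the other terms we may assume $f\ne0$, and we put
\[
Z(x)\coloneqq\sum_{r\in\cR}w_r(x)\,\frac{|S_{u(x),r}P_0f|_p(x)}{M_p|f|_p(x)} .
\]
Fix $q\ge\max(s',1/\varepsilon)$ and let $\Pi_0$ be a hyperplane through the origin. By Lemma \ref{L:Flat} and the choice of $r_0$, the quotient with $r=r_0$ is at most $Z_{[0,1),\Pi_0}(x)$. For $r>r_0$ it is at most $Z_{I_c,\Pi_c}(x)$, for every $c$ with $\rho_c(x)=r$. Jensen's inequality and Lemma \ref{L:Select}(ii) give
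\[
Z^q\le Z_{[0,1),\Pi_0}^q+\sum_c\lambda_cZ_{I_c,\Pi_c}^q .
\]
Hence $\int_0^1Z^q\lesssim1+\sum_c\lambda_c|I_c|\lesssim1/\delta$, by Lemma \ref{L:Select}(i). Since $s>p$, H\"older's inequality and the maximal theorem yield
\[
\int_0^1Z\,M_p|f|_p\le\|Z\|_{L^{q}(0,1)}\big\|M_p|f|_p\big\|_{L^s}\lesssim\delta^{-\varepsilon}\|f\|_{L^sL^p}.\qedhere
\]
\end{proof}

\subsection{The estimate for the long range}

For $a\in\R$ and $r>0$, let $\mathsf L_{a,r}$ be the operator on $\R$ with symbol $\sgn(\xi-a)(1-r|\xi-a|)_+$. Thus
\begin{equation}\label{E:Average}
\mathsf L_{a,r}=r\int_0^{1/r}(\Delta_{a,a+t}-\Delta_{a-t,a})\,dt,
\end{equation}
and in particular $|\mathsf L_{a,r}\varphi|\le2\,\mathsf C\varphi$. The following estimate is proved in Section \ref{S:Density}.

\begin{proposition}\label{P:Density}
Let $N\colon[0,1)\to\R$ be measurable with finite range. Let $w_r\ge0$ be measurable functions on $[0,1)$, indexed by a finite subset of $2^\Z$, with $\sum_rw_r\le1$. Suppose that, for some $\delta>0$,
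\begin{equation}\label{E:Density}
\sum_{r\le\ell}\ \int_{\{x\in[0,1):\ |x-z|\le\ell,\ |N(x)-\xi|\le1/r\}}w_r(x)\,dx\le\delta\ell
\end{equation}
for all $z,\xi\in\R$ and $\ell\in2^\Z$. Then $\mathsf R\varphi(x)\coloneqq\sum_rw_r(x)\,\mathsf L_{N(x),r}\varphi(x)$ satisfies
\[
\|\mathsf R\varphi\|_{L^2(0,1)}\lesssim\delta^{1/6}\|\varphi\|_{L^2(\R)},
\]
with an absolute constant.
\end{proposition}

\begin{lemma}\label{L:Long}
We have
\[
\|H_uP_0f\|_{L^1L^2}\lesssim\|f\|_{L^{3/2}L^2},\qquad\|R_\delta f\|_{L^1L^2}\lesssim\delta^{1/12}\|f\|_{L^{3/2}L^2}.
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $y$. At frequency $\eta$, the operator $R_\delta$ becomes $-i\psi(\eta)\mathsf R$, with $N(x)=-u(x)\cdot\eta$ and with the weights $w_r$, $r\le1/2$. For $\Pi=\{v:\xi+v\cdot\eta=0\}$ and $|\eta|\ge1$,
\[
|N(x)-\xi|=|\eta|\dist(u(x),\Pi)\ge\dist(u(x),\Pi).
\]
So Lemma \ref{L:Select}(iii) gives \eqref{E:Density}, with $6\delta$ in place of $\delta$, for every $\eta$ in the support of $\psi$. By Proposition \ref{P:Density} and Plancherel's theorem, $R_\delta$ has norm $O(\delta^{1/6})$ on $L^2L^2$.

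At each frequency $\eta$, both $R_\delta$ and $H_uP_0$ are dominated pointwise by a multiple of $\mathsf C$. By \eqref{E:VecCarl} they are uniformly bounded on $L^sL^2$ for each $1<s<\infty$. Interpolation between $s=2$ and $s=6/5$ shows that $R_\delta$ has norm $O(\delta^{1/12})$ on $L^{3/2}L^2$. Both claims now follow from H\"older's inequality on $[0,1)$.
\end{proof}

\subsection{Proof of Proposition \ref{P:Local}}

Let $p\in\cI\setminus\{2\}$. As $\cI$ is open, there are $p_1\in\cI$ and $\theta\in(0,1)$ with
\[
\frac1p=\frac{1-\theta}{p_1}+\frac\theta2 .
\]
Choose $s_1>p_1$ so close to $p_1$ that
\[
\frac1s\coloneqq\frac{1-\theta}{s_1}+\frac{2\theta}3>\frac1p .
\]
Then $1<s<p$. For $j\ge1$ put
\[
A_j\coloneqq T_{2^{-j-1}}-T_{2^{-j}}=R_{2^{-j}}-R_{2^{-j-1}},
\]
and put $A_0\coloneqq T_{1/2}=H_uP_0-R_{1/2}$. Lemmas \ref{L:Short} and \ref{L:Long} give, for all $j\ge0$,
\[
\|A_j\|_{L^{s_1}L^{p_1}\to L^1L^{p_1}}\lesssim_\varepsilon2^{\varepsilon j},\qquad
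\|A_j\|_{L^{3/2}L^2\to L^1L^2}\lesssim2^{-j/12}.
\]
Take $\varepsilon=\theta/24$. By the Riesz--Thorin theorem for mixed norms \cite{BP},
\[
\|A_j\|_{L^sL^p\to L^1L^p}\lesssim2^{-\theta j/24}.
\]
For bounded and compactly supported $f$, Lemma \ref{L:Long} shows that $\sum_{j\ge0}A_jf$ converges to $H_uP_0f$ in $L^1L^2$. Summing the last bound proves the proposition for such $f$, and hence by density for all $f$. \qed

\section{The low density estimate}\label{S:Density}

In this section we prove Proposition \ref{P:Density}. We may assume that $\varphi$ is a Schwartz function. It suffices to show that
\begin{equation}\label{E:L3}
\|\mathsf R\varphi\|_{L^3(0,1)}^3\lesssim\delta\,\|\mathsf V\varphi\|_{L^3(\R)}^3 .
\end{equation}
Indeed, by \eqref{E:VarCarl} the operator $\mathsf R$ then has norm $O(\delta^{1/3})$ on $L^3$. It is bounded on $L^{3/2}$ by the Carleson--Hunt theorem, so it has norm $O(\delta^{1/6})$ on $L^2$.

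The idea is to transfer each value $\mathsf L_{N(x),r}\varphi(x)$ to points $z$ at distance about $r$ from $x$. We do this with weights chosen so that the frequency intervals arriving at a given $z$ have small overlap.

\subsection{The transfer weights}

Consider pairs $\alpha=(x,r)$, with the measure $d\nu(\alpha)=w_r(x)\,dx$ summed over $r$. To each pair associate
\[
\omega_\alpha\coloneqq[N(x)-1/r,\,N(x)+1/r],\qquad\chi_\alpha(z)\coloneqq\chi_r(z-x).
\]
Only finitely many intervals $\omega_\alpha$ occur. Let $\Gamma(\alpha)$ be the set of pairs $\alpha'=(x',r')$ with $r'\le r$ and $\omega_{\alpha'}\cap\omega_\alpha\ne\emptyset$. Define
\[
W_\alpha(z)\coloneqq\delta+\int_{\Gamma(\alpha)}\chi_{\alpha'}(z)\,d\nu(\alpha').
\]

\begin{lemma}\label{L:Weights}
For all $\alpha$ and all $z,\xi\in\R$,
\[
\int_\R W_\alpha\chi_\alpha\lesssim\delta,\qquad\quad
\int_{\{\alpha:\ \xi\in\omega_\alpha\}}\frac{\chi_\alpha(z)}{W_\alpha(z)^2}\,d\nu(\alpha)\le\frac1\delta .
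\]
\end{lemma}

\begin{proof}
If $\alpha'\in\Gamma(\alpha)$, then $\omega_{\alpha'}$ is at least as long as $\omega_\alpha$, so it contains an endpoint of $\omega_\alpha$. Applying \eqref{E:Density} at the two endpoints, we get
\[
\nu\{\alpha'\in\Gamma(\alpha):|x'-x|\le2^nr\}\le2\delta\,2^nr,\qquad n\ge0 .
\]
For $r'\le r$ we have $\int\chi_{\alpha'}\chi_\alpha=\pi\chi_{r+r'}(x-x')\le2\pi\chi_r(x-x')$. Hence
\[
\int W_\alpha\chi_\alpha\lesssim\delta+\int_{\Gamma(\alpha)}\chi_r(x-x')\,d\nu(\alpha')\lesssim\delta+\sum_{n\ge0}\frac{\delta\,2^nr}{4^nr}\lesssim\delta .
\]

For the second bound fix $z$ and $\xi$. Let $b_r$ be the integral of $\chi_\alpha(z)\,d\nu(\alpha)$ over the pairs of scale $r$ with $\xi\in\omega_\alpha$. Any such pair satisfies $W_\alpha(z)\ge\delta+\sum_{r'\le r}b_{r'}$. The integral in question is therefore at most
\[
\sum_r\frac{b_r}{(\delta+\sum_{r'\le r}b_{r'})^2}\le\int_\delta^\infty\frac{dt}{t^2}=\frac1\delta .\qedhere
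\]
\end{proof}

\subsection{From small overlap to the variation norm}

For a compact interval $\omega$ put
\[
o(\omega,z)\coloneqq\sup_{[a,b]\subseteq\omega}|\Delta_{a,b}\varphi(z)|.
\]

\begin{lemma}\label{L:Color}
Let finitely many compact intervals $\omega$ carry weights $\mu(\omega)\ge0$, with $\sum_\omega\mu(\omega)\ind_\omega\le K$. Then
\[
\sum_\omega\mu(\omega)\,o(\omega,z)^3\le K\,\mathsf V\varphi(z)^3 .
\]
\end{lemma}

\begin{proof}
Take $\lfloor n\mu(\omega)\rfloor$ copies of each $\omega$. No point lies in more than $nK$ of the copies. Going through them in order of their left endpoints, we can sort them into at most $nK$ classes of pairwise disjoint intervals. Each class contributes at most $\mathsf V\varphi(z)^3$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of \eqref{E:L3}}

The function $\mathsf L_{N(x),r}\varphi$ has Fourier support in $\omega_\alpha$. It is thus reproduced by convolution with a kernel bounded by $C\chi_r$. By \eqref{E:Average}, its modulus at $z$ is at most $2\,o(\omega_\alpha,z)$. H\"older's inequality and the first bound of Lemma \ref{L:Weights} give
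\begin{align*}
|\mathsf L_{N(x),r}\varphi(x)|^3
&\lesssim\Big(\int o(\omega_\alpha,z)\chi_\alpha(z)\,dz\Big)^3\\
&\le\Big(\int W_\alpha\chi_\alpha\Big)^2\int o(\omega_\alpha,z)^3\frac{\chi_\alpha(z)}{W_\alpha(z)^2}\,dz
\lesssim\delta^2\int o(\omega_\alpha,z)^3\frac{\chi_\alpha(z)}{W_\alpha(z)^2}\,dz .
\end{align*}
For fixed $z$ define
\[
\mu_z(\omega)\coloneqq\int_{\{\alpha:\ \omega_\alpha=\omega\}}\frac{\chi_\alpha(z)}{W_\alpha(z)^2}\,d\nu(\alpha).
\]
By the second bound of Lemma \ref{L:Weights}, these weights satisfy the hypothesis of Lemma \ref{L:Color} with $K=1/\delta$. Since $\sum_rw_r\le1$, Jensen's inequality and Fubini's theorem now yield
\[
\int_0^1|\mathsf R\varphi|^3\le\int|\mathsf L_{N(x),r}\varphi(x)|^3\,d\nu
\lesssim\delta^2\int_\R\sum_\omega\mu_z(\omega)\,o(\omega,z)^3\,dz\le\delta\int_\R(\mathsf V\varphi)^3 .
\]
This proves \eqref{E:L3}. The proofs of Proposition \ref{P:Density} and of the implication (a)$\Rightarrow$(b) are complete. \qed

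\section{On the necessity of the lower dimensional estimate}\label{S:Conv}

\subsection{Completing the proof of Theorem \ref{T:Equiv}}

Taking $N=0$ shows that (c) implies (a). We deduce (c) from (b) by a limiting argument of a standard kind; compare \cite[Theorem 1.6]{BDPPR} and \cite[Section 6]{FA}.

Write $y=(y',y_d)$. Let $u\colon\R\to\R^{d-1}$ and $N\colon\R\to\R$ be measurable. Let $f(x,y')$ be a Schwartz function with compact Fourier support. Such functions are dense in the Schwartz space, so by Fatou's lemma it suffices to treat them. After a dilation in $y'$, which only rescales $u$, we may assume that $|\eta'|\le1$ on the support of $\widehat f$.

Choose a Schwartz function $g$ on $\R$ with $\|g\|_p=1$ and $\widehat g$ supported in $[-1,1]$. For $0<\epsilon<1$ set
\[
F_\epsilon(x,y)\coloneqq f(x,y')\,e^{2iy_d}\,\epsilon^{1/p}g(\epsilon y_d),\qquad\tilde u\coloneqq(u,N/2).
\]
The Fourier support of $F_\epsilon$ lies in $\{1\le|\eta|\le4\}$, so $F_\epsilon=(P_{-1}+P_0+P_1)F_\epsilon$. By (b), $\|H_{\tilde u}F_\epsilon\|_p\lesssim\|f\|_p$. With the substitution $\sigma=\epsilon y_d$ this reads
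\[
\int\Big|\pv\int_\R f(x-t,y'-tu(x))\,e^{-iN(x)t}\,g\Big(\sigma-\frac{\epsilon tN(x)}2\Big)\frac{dt}t\Big|^p\,dx\,dy'\,d\sigma\lesssim\|f\|_p^p .
\]
As $\epsilon\to0$, the inner integral tends pointwise to $\pi g(\sigma)H_{u,N}f(x,y')$. Fatou's lemma gives (c). \qed

\begin{remark}\label{R:Fail}
The same computation, with $d=2$ and $N=0$, applies when $u$ depends on both $x$ and $y'$. A single annulus estimate for all measurable fields in $\R^3$ would therefore bound the Hilbert transform along all measurable planar fields. That is false for every $1<p<\infty$, by \cite{K,LMP}. So, in contrast with \cite{LL,BDPPR}, the one-variable hypothesis in Theorem \ref{T:Main} cannot be dropped even for large $p$.
\end{remark}

\subsection{Proof of the corollaries}

Corollary \ref{C:Mod} is statement (c) for $d=2$ and $\cI=(3/2,\infty)$.

For Corollary \ref{C:Iso}, let $f_1=\sum_{j=k-4}^kP_jf$. Theorem \ref{T:Main} bounds $H_uf_1$. On the Fourier support of $f-f_1$ we have $|u(x)\cdot\eta|\le2^{k-3}<|\xi|$. Hence $H_u(f-f_1)=H_0(f-f_1)$, which is bounded by the theorem of M.~Riesz.

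For Corollary \ref{C:Planes}, polar coordinates and the oddness of $\Omega$ give
\[
T_{U,\Omega}f(x,y)=\frac12\int_{\mathbb S^{m-1}}\Omega(e)\ \pv\int_\R f(x-te,\,y-tU(x)e)\,\frac{dt}t\,de .
\]
Fix $e$ and $x_0\perp e$. On the three-dimensional slice $\{(x_0+\tau e,y):\tau\in\R,\ y\in\R^2\}$, the inner operator is $\pi H_u$ with $u(\tau)=U(x_0+\tau e)e$. The operator $P_k$ acts within each slice. Theorem \ref{T:Main}, Fubini's theorem and Minkowski's inequality finish the proof. \qed

\end{document}
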